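\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\op}{\operatorname}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\LR}{\mathsf{LR}}
\newcommand{\Eq}{\mathsf{EqLR}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Generators of the equivariant Littlewood-Richardson cone]{Generators of the Equivariant Littlewood-Richardson Cone in Two Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the extremal rays of the equivariant and classical Littlewood-Richardson cones without recursion. Apart from a few trivial rays, each one is the class of an explicit Schubert divisor, or arises from a tuple of columns or a pair of rectangles by at most two inductions. An exact criterion says which of these vectors are extremal. This sharpens the inductive procedures of P.~Belkale and J.~Kiers, and shows that the number of rays in rank $r$ is $2^{\Theta(r)}$. We prove a two-step theorem for the entire Hilbert basis as well. Finally, we settle a question left open by Kiers: from rank $11$ on, the Hilbert basis of the classical cone has elements on no extremal ray. For both cones, deciding whether a lattice point given by its columns is decomposable is NP-complete.
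\end{abstract}

\maketitle

\section{Introduction}

This paper removes the recursion from the known description of the extremal rays of the equivariant Littlewood-Richardson cone, makes that description exact, and extends its structure to the Hilbert basis. P.~Belkale \cite{B2} obtained the rays on a Horn facet of the classical cone $\LR_r$ from certain divisors together with the rays of cones of smaller rank. J.~Kiers \cite{Ki} did the same for the equivariant cone $\Eq_r$. Both procedures call themselves to a depth that can grow with $r$, and both produce vectors that are not extremal. We show that two inductions always suffice, and we say precisely which outputs to keep.

The cone $\LR_r$ consists of the spectra of positive semidefinite $r\times r$ matrices with $A_1+\dots+A_{s-1}=C$. Its lattice points index the nonzero Littlewood-Richardson coefficients \cite{Kly,KT}. S.~Friedland \cite{Fr} and W.~Fulton \cite{Fu} studied the variant $A_1+\dots+A_{s-1}\ge C$. D.~Anderson, E.~Richmond, and A.~Yong \cite{ARY} proved that this variant, with containment conditions added, governs the nonvanishing of the equivariant structure constants of Grassmannians. The resulting cone is $\Eq_r$, and $\LR_r$ is one of its faces.

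The \emph{Hilbert basis} of either cone is the set of nonzero lattice points that are not sums of two nonzero lattice points of the cone. It contains the first lattice point of each extremal ray. Describing it is a problem of A.~Zelevinsky \cite{Z} for $\LR_r$, and of C.~Robichaux, H.~Yadav, and A.~Yong \cite{RYY} for $\Eq_r$. For $s=3$, Kiers \cite[\S6.3]{Ki} found non-extremal Hilbert basis elements of $\Eq_6$. He checked by computer that $\LR_r$ has none for $r\le 9$, and left open whether it ever has any.

We fix notation in \S\ref{notes} and prove an integral form of the Belkale-Kiers induction in \S\ref{ind}. The main results are in \S\ref{main}. Theorem \ref{hilbert} shows that each nontrivial Hilbert basis element of $\Eq_r$ is the class of a Schubert divisor, or is induced in at most two steps from a point at which the Horn inequalities impose no local constraint. Theorem \ref{rays} then gives the exact set of extremal rays by explicit formulas. A ray outside $\LR_r$ needs only one induction, applied to a $0/1$ vector. Together with the special rays of \S\ref{special}, this shows that both cones have between $2^r$ and $sr^23^{rs}+(r+1)^s2^{rs}$ extremal rays (Corollary \ref{count}).

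In \S\ref{x} we turn to the question of Kiers. The triple
\[
(3,3,3,2,2,2,1,1,1),\qquad (2,2,2,1,1),\qquad (4,4,3,3,3,2,2,2,1,1,1)
\]
is in the Hilbert basis of $\LR_{11}$ and is not extremal, and the number of such elements grows exponentially with $r$ (Theorem \ref{extra}). Moreover, decomposability is NP-complete when partitions are given by their columns (Theorem \ref{np}). We do not obtain a closed list of the Hilbert basis, and we do not decide whether rank $10$ already has non-extremal elements.

Several ideas come from earlier work. The divisors and the induction map are Belkale's, and the passage to $\Eq_r$ in \S\ref{eqfacets} follows Kiers. Belkale \cite[\S1]{B2} suggested that inducing only from ``cuspidal'' points might cure the problem of non-extremal outputs; our free points play this role. For the treatment of rigid generators, compare the F-line bundles of \cite{B3} and the extreme rigid honeycombs of \cite{BL}. H.~Derksen and J.~Weyman \cite{DW} described faces of the classical cone by Jordan-H\"older factors, and induction on faces of higher codimension appears in \cite{BK}. Theorem \ref{np} is the analogue of a theorem for the Kostka cone in \cite{GKOY}, with the same encoding.

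\section{Notation and inequalities for the cones}\label{notes}

Fix $s\ge 3$. A vector of \emph{rank} $r$ is a tuple $x=(\lambda^1,\dots,\lambda^{s-1};\nu)\in(\R^r)^s$. Its $s$ components are called \emph{slots}. To treat the slots alike, we put $\xi^j=\lambda^j$ for $j<s$ and $\xi^s=(-\nu_r,\dots,-\nu_1)$. The \emph{defect} and the \emph{gaps} of $x$ are
\[
\delta(x)=\sum_{j<s}|\lambda^j|-|\nu|=\sum_{j,a}\xi^j_a,\qquad g_{j,a}(x)=\xi^j_a-\xi^j_{a+1}\quad(1\le a<r).
\]
A real partition is a weakly decreasing nonnegative vector, and $\lambda\subseteq\nu$ means entrywise inequality. We write $\omega_a=(1^a,0^{r-a})$. For $j<s$, let $\eta_j$ be the vector with $\lambda^j=\nu=\omega_r$ and all other slots zero.

\subsection{The cones}

A \emph{position} of size $d$ is a tuple $S=(I_1,\dots,I_s)$ of $d$-element subsets of $[r]$. The set $I=\{i_1<\dots<i_d\}$ determines the Schubert class $\sigma_I$ on $\op{Gr}(d,r)$ with partition $(i_d-d,\dots,i_1-1)$. The \emph{excess} of $S$ is $\sum_j\op{codim}\sigma_{I_j}-d(r-d)$. If the excess is zero, $n(S)$ denotes the intersection number $\sigma_{I_1}\cdots\sigma_{I_s}$. We call $S$ a \emph{Horn position} if it has excess zero and $n(S)=1$. This includes the two trivial positions, of sizes $0$ and $r$. Put
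\[
h_S(x)=\sum_{j=1}^s\sum_{a\in I_j}\xi^j_a .
\]
Let $x_S$ be the vector of rank $d$ formed by the entries $\xi_a^j$ with $a\in I_j$, and let $x^S$ be the vector of rank $r-d$ formed by the others. (The set $K$ of \cite{Ki} is $\{r+1-a: a\in I_s\}$.)

Let $\mathsf O_r$ be the cone of tuples of real partitions with $\lambda^j\subseteq\nu$ for all $j$. Define
\begin{align*}
\Eq_r&=\{x\in \mathsf O_r : h_S(x)\ge 0\text{ for all Horn positions }S\},\\
\LR_r&=\{x\in\Eq_r:\delta(x)=0\}.
\end{align*}
The Horn inequality of size $r$ is $\delta\ge0$, so $\LR_r$ is a face of $\Eq_r$. For a lattice point $x$, let $c(x)$ be the Littlewood-Richardson number $c_{\lambda^1,\dots,\lambda^{s-1}}^\nu$.

\begin{theorem}\label{known}
Let $x$ be a tuple of real partitions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(\cite{Kly,B1,Fu})} The Horn inequalities hold at $x$ if and only if there are Hermitian matrices $A_j$, $C$ with spectra $\lambda^j$, $\nu$ and $\sum A_j\ge C$. If also $\delta(x)=0$, then $\sum A_j=C$, and so $x\in\LR_r$.
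\item \textup{(\cite{Kly,KT})} A lattice point $x$ lies in $\LR_r$ if and only if $c(x)>0$.
\item \textup{(\cite[Theorem 1.3, Proposition 2.1(B)]{ARY})} Let $s=3$. The lattice points of $\Eq_r$ index the nonzero equivariant structure constants. If $(\lambda,\mu;\nu)\in\Eq_r$, then $(\lambda,\mu';\nu)\in\LR_r$ for some $\mu'\subseteq\mu$.
\end{enumerate}
\end{theorem}

The last assertion passes from lattice points to real points by scaling and taking limits. For general $s$ we need the following version of it.

\begin{lemma}\label{shadow}
Let $x\in\Eq_r$ and $k<s$. One can reach a point of $\LR_r$ from $x$ by decreasing entries in the slots other than $k$ and $s$.
\end{lemma}

\begin{proof}
Suppose $A_j\ge0$ and $\sum A_j\ge C\ge0$. Then $C=Z(\sum A_j)Z^*$ for a contraction $Z$. The matrices $B_j=ZA_jZ^*$ are positive semidefinite, their sum is $C$, and $\op{spec}B_j\subseteq\op{spec}A_j$.

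Apply this to matrices for $x$, and let $\beta$ be the spectrum of $\sum_{j\ne k}B_j$. Then $\beta\subseteq\nu$. The triple $(\lambda^k,\beta;\nu)$ satisfies the Horn inequalities because $(\op{spec}B_k,\beta;\nu)$ does. By Theorem \ref{known}(c), there is $\beta'\subseteq\beta$ such that $(\lambda^k,\beta';\nu)$ is in the classical cone. The sum $\sum_{j\ne k}B_j$ majorizes a matrix with spectrum $\beta'$. So the first paragraph lets us shrink the $B_j$, $j\ne k$, until their sum has spectrum $\beta'$. Adding a suitable matrix with spectrum $\lambda^k$ gives a matrix with spectrum $\nu$.
\end{proof}

\subsection{Flags and semistability}\label{git}

Let $X$ be the variety of $s$-tuples $F$ of complete flags $\C^r=F^j_1\supset\dots\supset F^j_{r+1}=0$. A subspace $W$ has the position given by
\[
I_j=\{a: W\cap F^j_a\ne W\cap F^j_{a+1}\}.
\]
Let $\Omega_S\subseteq\op{Gr}(d,r)\times X$ be the closure of the set of pairs $(W,F)$ with $W$ in position $S$. It is irreducible, and its dimension is $\dim X$ minus the excess of $S$. The projection $\Omega_S\to X$ is birational exactly when $S$ is a Horn position.

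Fix $x\in \Eq_r$ and $F\in X$. If $W$ has position $S$, we call $x_S$ the \emph{type} of $W$ and $h(W)=h_S(x)$ its \emph{degree}. With the induced flags, $\C^r/W$ has type $x^S$, and degrees add in exact sequences. We call $W$ \emph{tight} if $h(W)=0$. Two elementary facts will be used often.
\begin{enumerate}
\item[(A)] If $(W,F)\in\Omega_S$, then $h(W)\le h_S(x)$, with equality only if $W$ has type $x_S$.
\item[(B)] We have $h(W+W')+h(W\cap W')\le h(W)+h(W')$. Hence there is a unique largest subspace of minimal degree.
\end{enumerate}

Now let $x$ be a lattice point of $\LR_r$. We recall some standard invariant theory \cite{Kly,Tot,King}. Let $\mathcal L_x$ be the line bundle on $X$ whose degrees on the Schubert lines are the gaps of $x$. Then $c(x)=\dim H^0(X,\mathcal L_x)^{SL_r}$. Multiplying sections shows that $c(x+y)\ge c(x)$ for every lattice point $y\in\LR_r$. The tuple $F$ is \emph{semistable} if $h(W)\ge0$ for all $W$. This holds if and only if some invariant section of a positive power of $\mathcal L_x$ is nonzero at $F$. So general $F$ is semistable. By Lemma \ref{shadow}, for general $F$ all degrees are nonnegative even when $x$ only lies in $\Eq_r$.

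Giving $F^j_a$ the weight $\xi^j_a$ turns $\C^r$ into a vector space with $s$ filtrations. The semistable filtered spaces of degree zero, with filtered linear maps, form an abelian category of finite length. Subobjects are tight subspaces, and simple objects are called \emph{stable}. The irreducible projective variety
\[
M_x=\op{Proj}\bigoplus_{N\ge 0}H^0(X,\mathcal L_{Nx})^{SL_r}
\]
parametrizes the semistable objects of type $x$, two objects being identified when they have the same Jordan-H\"older factors. We call $x$ \emph{rigid} if $M_x$ is a point, or equivalently if $c(Nx)=1$ for all $N\ge 1$.

\section{Induction from a Horn facet}\label{ind}

\subsection{Schubert divisors}

An effective $SL_r$-invariant divisor on $X$ has line bundle $\mathcal L_z$ for a unique lattice point $z\in\LR_r$ with $\lambda^j_r=0$ for all $j<s$. We call $z$ its \emph{class}.

Let $S[j,a]$ be the position obtained from $S$ by interchanging $a$ and $a+1$ in $I_j$. Suppose $S$ has excess one. The pushforward $D_S$ of the cycle $\Omega_S$ to $X$ is either zero or a multiple of an irreducible invariant divisor. Let $\rho(S)$ be its class. By \cite[Propositions 1.10 and 3.3]{B2},
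\begin{equation}\label{class}
g_{j,a}(\rho(S))=\begin{cases} n(S[j,a]) &\text{if } a\notin I_j\text{ and } a+1\in I_j,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Together with $\lambda^j_r=0$ and $\delta=0$, this determines $\rho(S)$. Fact (A) and the criterion for semistability give, for lattice points $z\in\LR_r$:
\begin{enumerate}
\item[(C)] If $h_S(z)<0$, then all invariant sections of $\mathcal L_z$ vanish on the image of $\Omega_S$.
\end{enumerate}

\subsection{Classical facets}

Fix a Horn position $S$ of size $d$. Let $\mathfrak J$ be the set of pairs $\alpha=(j,a)$ with $a<r$, $a\in I_j$ and $a+1\notin I_j$. For $\alpha\in\mathfrak J$ the position $S[\alpha]$ has excess one, and $\rho_\alpha=\rho(S[\alpha])$ is one of Belkale's type I rays. By \eqref{class}, $g_\alpha(\rho_\alpha)=1$, and $g_\beta(\rho_\alpha)=0$ for all other $\beta\in\mathfrak J$. In particular $D_{S[\alpha]}$ is reduced.

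We quote two theorems. The first is that $h_S(\rho_\alpha)=0$ \cite[Theorem 1.9]{B2}. The second is the factorization rule \cite{DW,KTT,Ro}: if $x\in\LR_r$ is a lattice point and $h_S(x)=0$, then
\begin{equation}\label{factor}
c(x)=c(x_S)\,c(x^S).
\end{equation}
It follows that $x_S\in\LR_d$ and $x^S\in\LR_{r-d}$ for every real point $x\in\LR_r$ with $h_S(x)=0$.

Given $u$ of rank $d$ and $v$ of rank $r-d$, let $z$ be the vector with $z_S=u$ and $z^S=v$. Define
\[
\Ind_S(u,v)=z-\sum_{\alpha\in\mathfrak J}g_\alpha(z)\rho_\alpha .
\]
This map is linear, sends lattice points to lattice points, and preserves the total defect. It is the identity when $S$ is trivial. We need Belkale's induction theorem with control of multiplicities.

\begin{proposition}\label{mult}
If $u\in\LR_d$ and $v\in\LR_{r-d}$, then $\Ind_S(u,v)\in\LR_r$. For lattice points, $c(\Ind_S(u,v))\ge c(u)c(v)$.
\end{proposition}

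\begin{proof}
By linearity we may take $u$ and $v$ to be lattice points. Put $\rho=\sum_{\alpha}\rho_\alpha$.

We claim that $g_{k,b}(\rho)>0$ whenever exactly one of $b,b+1$ lies in $I_k$. This is clear if $b\in I_k$. Otherwise $S[k,b]$ has excess $-1$. Multiply the product of its Schubert classes by the hyperplane class. Pieri's rule, applied to the $k$th factor, shows that the resulting number is at least $n(S)=1$. Applied instead to a factor $j\ne k$, it shows by \eqref{class} that this number is the sum of $g_{k,b}(\rho_{j,a})$ over the $a$ with $(j,a)\in\mathfrak J$. This proves the claim.

All other gaps of $z$ are gaps of $u$ or $v$. So $w=z+m\rho$ is a tuple of partitions for a large integer $m$. We have $w_S=u+m\rho_S\in\LR_d$ and $w^S=v+m\rho^S\in\LR_{r-d}$. Block diagonal matrices show that $w\in\LR_r$, and \eqref{factor} gives $c(w)\ge c(u)c(v)$.

If $g_\alpha(w)>0$, then $h_{S[\alpha]}(w)=h_S(w)-g_\alpha(w)<0$. By (C), every invariant section of $\mathcal L_w$ vanishes on the reduced divisor $D_{S[\alpha]}$. Hence $c(w-\rho_\alpha)=c(w)$, and $w-\rho_\alpha$ is again a point of $\LR_r$ where $h_S$ vanishes. Repeating this, we arrive at $w-\sum g_\alpha(w)\rho_\alpha=\Ind_S(u,v)$ without changing $c$.
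\end{proof}

\subsection{Equivariant facets}\label{eqfacets}

Let $\mathcal F_S=\{x\in\Eq_r:h_S(x)=0\}$. The next statement is the content of \cite[Theorems 4.2 and 4.5]{Ki}. We include the argument, for the reason given in Remark \ref{fix}.

\begin{proposition}\label{facet}
The map $\Ind_S$ sends $\LR_d\times\Eq_{r-d}$ into $\mathcal F_S$. If $x\in\mathcal F_S$, then $x_S\in\LR_d$, $x^S\in\Eq_{r-d}$, and
\begin{equation}\label{three}
x=\sum_{\alpha\in\mathfrak J}g_\alpha(x)\rho_\alpha+\Ind_S(x_S,0)+\Ind_S(0,x^S),
\end{equation}
with every term in $\mathcal F_S$.
\end{proposition}

\begin{proof}
Let $(u,v)\in\LR_d\times\Eq_{r-d}$. Fix $k<s$, and obtain $v'\in\LR_{r-d}$ from $v$ by Lemma \ref{shadow}. Define $w$ by $w_S=0$ and $w^S=v-v'$. Its entries are nonnegative, its slots $k$ and $s$ vanish, and $g_\alpha(w)\le0$ for $\alpha\in\mathfrak J$. Therefore
\[
\Ind_S(u,v)-w=\Ind_S(u,v')-\sum_\alpha g_\alpha(w)\rho_\alpha\in\LR_r .
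\]
So $\Ind_S(u,v)$ satisfies the Horn inequalities, and its slots $k$ and $s$ are partitions, the first contained in the second. Since $k$ is arbitrary, it lies in $\Eq_r$. Clearly $h_S$ vanishes on it.

Now let $x\in\mathcal F_S$. Fix $k<s$, and obtain $x'\in\LR_r$ by Lemma \ref{shadow}. From $0\le h_S(x')\le h_S(x)=0$ we get $x_S=x'_S\in\LR_d$ and $(x')^S\in\LR_{r-d}$. The tuple of partitions $x^S$ arises from $(x')^S$ by increasing entries outside slots $k$ and $s$. So it satisfies the Horn inequalities and the $k$th containment. As $k$ is arbitrary, $x^S\in\Eq_{r-d}$. Finally, \eqref{three} restates the definition of $\Ind_S$.
\end{proof}

\begin{remark}\label{fix}
For $s\ge4$, two statements in the arXiv version of \cite{Ki} need adjusting. Proposition 4.1 there shrinks a single slot, which is not enough for $(1,1,1;1)$ in rank one. Lemma \ref{shadow} replaces it. Also, the list of exceptional rays in Theorem 5.3(I) misses the ray $(1,1,0;1)$ in rank one. Theorem \ref{rays} below covers all $s$.
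\end{remark}

\section{Generators in two steps}\label{main}

\subsection{Frames and seeds}

A \emph{frame} is a pair $(S,T)$, where $S$ is a Horn position of size $d<r$ in rank $r$, and $T$ is a Horn position of size $e>0$ in rank $r-d$. To a frame we attach the linear maps
\[
\Psi(x)=(x^S)_T,\qquad \Phi(y)=\Ind_S\bigl(0,\Ind_T(y,0)\bigr),
\]
and the cone
\[
\mathsf K=\begin{cases}\Eq_e&\text{if } e=r-d,\\ \LR_e&\text{if }e<r-d.\end{cases}
\]
Thus $\Psi$ extracts the middle one of three blocks, and $\Phi$ induces from that block.

\begin{lemma}\label{frame}
Fix a frame.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\Phi(\mathsf K)\subseteq\mathcal F_S$. For lattice points $y\in\LR_e$, we have $c(\Phi(y))\ge c(y)$.
\item If $x\in\mathcal F_S$ and $\Psi(x)\in\mathsf K$, then $x-\Phi\Psi(x)\in\Eq_r$.
\item Suppose $\Psi(x)\in\mathsf K$ and $x=\Phi\Psi(x)$. If $x=x'+x''$ in $\Eq_r$, then $\Psi(x')\in\mathsf K$ and $x'=\Phi\Psi(x')$, and likewise for $x''$.
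\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Propositions \ref{mult} and \ref{facet}.

For (b), equation \eqref{three} gives $x-\Ind_S(0,x^S)\in\Eq_r$. The vector $x^S-\Ind_T(\Psi(x),0)$ is zero if $e=r-d$. Otherwise $h_T(x^S)=\delta(\Psi(x))=0$, and this vector lies in $\Eq_{r-d}$ by \eqref{three} for $T$. Apply $\Ind_S(0,\cdot)$ to it and add.

For (c), note that $x\in\mathcal F_S$ by (a). The hypotheses of (b) define a face of $\Eq_r$: it is cut out by $h_S(x)=0$ and, if $e<r-d$, by $h_T(x^S)=0$. So they hold for $x'$ and $x''$. Then $x'-\Phi\Psi(x')$ and $x''-\Phi\Psi(x'')$ lie in a pointed cone and have sum zero.
\end{proof}

\begin{definition}
Let $0\ne y\in\Eq_e$. Its \emph{pattern space} $P(y)$ is defined as follows.
\begin{itemize}
\item If $\delta(y)>0$, it is the linear span of the smallest face of $\mathsf O_e$ containing $y$.
\item If $\delta(y)=0$, write each slot of $y$ in the basis $\omega_1,\dots,\omega_e$. Then $P(y)$ consists of the vectors of defect zero that involve, in each slot, only the $\omega_a$ occurring in that slot of $y$.
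\end{itemize}
We call $y$ \emph{free} if for every $z\in P(y)$ we have $y\pm\epsilon z\in\Eq_e$ for small $\epsilon>0$.
\end{definition}

If $y=y'+y''$ in $\Eq_e$, then $y'$ and $y''$ lie in $P(y)$. The space $P(y)$ can be read off from the equalities among the entries of $y$, with no reference to Horn inequalities. It is spanned by vectors of the following two kinds, which we call \emph{seeds}.
\begin{itemize}
\item \emph{Columns}: $(\omega_{k_1},\dots,\omega_{k_{s-1}};\omega_\ell)$ with $0\le k_j\le\ell\le e$.
\item \emph{Rectangle pairs}: $\lambda^j=b\,\omega_a$ and $\nu=a\,\omega_b$ for some $j<s$ and $a,b\in[e]$, all other slots being zero.
\end{itemize}
Indeed, a point of $\mathsf O_e$ is a positive combination of the indicator vectors of its superlevel sets, and these are columns. So columns span $P(y)$ when $\delta(y)>0$. When $\delta(y)=0$, the rectangle pairs built from the $\omega_a$ occurring in $y$ span $P(y)$.

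\subsection{The Hilbert basis}

The frames we need come from canonical subspaces.

\begin{lemma}\label{torsion}
Let $x\in\LR_r$ be a lattice point, and let $\Gamma$ be a set of types. For semistable $F$, let $W(F)$ be the largest tight subspace all of whose Jordan-H\"older factors have types in $\Gamma$. For general $F$, the position of $W(F)$ is a Horn position $S$, and the flags induced on $\C^r/W(F)$ are general.
\end{lemma}

\begin{proof}
Only finitely many types can occur, so the set $Z$ of pairs $(W(F),F)$ is constructible. Hence $W=W(F)$ has one fixed position $S$ for general $F$.

There is no nonzero morphism $W\to\C^r/W$. Its image would have all its factors in $\Gamma$, against the maximality of $W$. The tangent space at $W$ to the fibre of $\Omega_S\to X$ consists of the linear maps $\phi:W\to\C^r/W$ with
\[
\phi(W\cap F^j_a)\subseteq (F^j_a+W)/W\quad\text{for all }j,a.
\]
Such maps are morphisms, so the tangent space is zero.

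Thus $\Omega_S\to X$ is dominant and generically finite. The constructible set $Z\cap\Omega_S$ dominates $X$, so it contains a dense open subset of $\Omega_S$. It has at most one point in each fibre. Therefore $\Omega_S\to X$ is birational, and $S$ is a Horn position. Finally, for fixed $W$, every tuple of flags on $\C^r/W$ is induced by flags that put $W$ in position $S$. So a general point of the irreducible variety $\Omega_S$ induces general flags on the quotient.
\end{proof}

\begin{theorem}\label{hilbert}
Every element $x$ of the Hilbert basis of $\Eq_r$ satisfies one of the following.
\begin{enumerate}
\item[\textup{(I)}] Either $x=\eta_j$, or $x=\rho(S)$ for a position $S$ of excess one with $h_S(x)<0$.
\item[\textup{(II)}] For some frame, $y=\Psi(x)$ is a free point of $\mathsf K$ and $x=\Phi(y)$.
\end{enumerate}
If $x$ is a rigid point of $\LR_r$, then \textup{(I)} holds; otherwise \textup{(II)} holds. Conversely, a nonzero lattice point satisfying \textup{(II)} is in the Hilbert basis if and only if, whenever $y$ is a sum of two lattice points of $\mathsf K$, one of them is killed by $\Phi$.
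\end{theorem}

\begin{proof}
\emph{Case 1: $\delta(x)=0$ and $x$ is rigid.} If $\lambda^j_r>0$ for some $j$, then $x-\eta_j\in\LR_r$, so $x=\eta_j$. Otherwise $x$ is the class of the zero divisor $D$ of the invariant section of $\mathcal L_x$. The components of $D$ are invariant, so each has a nonzero class in $\LR_r$. Since $x$ is indecomposable, $D$ is reduced and irreducible. Since $x$ is rigid, $D$ is exactly the set of $F$ that are not semistable.

For $F\in D$, let $W(F)$ be the largest subspace of minimal degree, as in (B). Let $S$ be its position for general $F\in D$. Then $h_S(x)<0$. By (A), the image of $\Omega_S$ lies in $D$, so it equals $D$. By (A) again, a point of $\Omega_S$ over a general $F\in D$ is a subspace of minimal degree with the same dimension as $W(F)$. It therefore equals $W(F)$. So $\Omega_S\to D$ is birational. This means that $S$ has excess one and $\rho(S)=x$.

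In the two remaining cases we find a frame such that $x\in\mathcal F_S$, the point $y=\Psi(x)\in\mathsf K$ is free, and $\Phi(y)\ne0$. This suffices. By Lemma \ref{frame}, both $\Phi(y)$ and $x-\Phi(y)$ are lattice points of $\Eq_r$, so indecomposability forces $x=\Phi(y)$.

\emph{Case 2: $\delta(x)>0$.} For general $F$ the minimal degree is zero. Let $W$ be the largest tight subspace, and let $S$ be its position. We have $W\ne\C^r$, because $h(\C^r)=\delta(x)$. As in Case 1, $W$ is the only point of $\Omega_S$ over $F$. So $S$ is a Horn position and $x\in\mathcal F_S$. Let $T$ be the trivial position of size $r-d$. Then $y=x^S\in\mathsf K$, and $\Phi(y)\ne0$ because it has defect $\delta(x)$.

Suppose $h_{T'}(y)=0$ for a Horn position $T'$ of positive size in rank $r-d$. The variety $\Omega_{T'}$ maps onto all tuples of flags. By (A), $\C^r/W$ then has a nonzero subspace of degree at most zero. Its preimage in $\C^r$ contradicts the choice of $W$. So all these Horn inequalities are strict at $y$, and $y$ is free.

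\emph{Case 3: $\delta(x)=0$ and $x$ is not rigid.} Apply Lemma \ref{torsion} with $\Gamma$ the set of rigid types. We get a Horn position $S$ with $h_S(x)=0$. There is at most one stable object of each rigid type. So if $W(F)=\C^r$ held for general $F$, a dense subset of $X$ would have finite image in $M_x$, and $x$ would be rigid. Hence $S$ has size $d<r$.

By maximality of $W(F)$, no stable subobject of $\C^r/W(F)$ has rigid type. This quotient is a general object of type $x^S$, and only finitely many types occur in it. So there is a non-rigid type $\gamma$ such that a general object of type $x^S$ has a stable subobject of type $\gamma$. Apply Lemma \ref{torsion} to $x^S$ with $\Gamma=\{\gamma\}$. We get a Horn position $T$ of size $e>0$, and a semistable object $Y$ of type $y=(x^S)_T\in\LR_e$ whose Jordan-H\"older factors all have type $\gamma$. Let $m$ be the number of these factors.

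Stability is an open condition and $\dim M_\gamma>0$. So there are infinitely many stable objects $A$ of type $\gamma$, and the sums $A^{\oplus m}$ give infinitely many points of $M_y$. Thus $c(Ny)>1$ for some $N$. Lemma \ref{frame}(a) gives $c(N\Phi(y))>1$, so $\Phi(y)\ne0$.

It remains to see that $y$ is free. Let $T'=(J_1,\dots,J_s)$ be a Horn position in rank $e$ with $h_{T'}(y)=0$. By (A) and semistability, $Y$ has a tight subspace of type $y_{T'}$. That subspace has, say, $m'$ Jordan-H\"older factors, all of type $\gamma$. Therefore $J_j$ contains exactly the fraction $m'/m$ of each maximal run of equal entries in slot $j$ of $y$. Any $z\in P(y)$ is constant on these runs, so
\[
h_{T'}(z)=\frac{m'}{m}\,\delta(z)=0 .
\]
Hence, for small $\epsilon$, the vectors $y\pm\epsilon z$ are tuples of partitions of defect zero that satisfy every Horn inequality. They lie in $\LR_e$ by Theorem \ref{known}(a).

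For the converse, a decomposition $y=y'+y''$ gives $x=\Phi(y')+\Phi(y'')$. By Lemma \ref{frame}(c), every decomposition of $x$ into lattice points arises in this way.
\end{proof}

\subsection{The extremal rays}

\begin{theorem}\label{rays}
The extremal rays of $\Eq_r$ are exactly the rays spanned by the following vectors.
\begin{enumerate}
\item[\textup{(I)}] The vectors $\eta_j$, and the vectors $\rho(S)$ for which $S$ has excess one and $h_S(\rho(S))<0$.
\item[\textup{(II)}] The nonzero vectors $x=\pm\Phi(u)$, for a frame $(S,T)$ and a seed $u$, such that $y=\Psi(x)$ satisfies
\begin{equation}\label{test}
y\in\mathsf K,\qquad \Phi(y)=x,\qquad \Phi(P(y))=\R x .
\end{equation}
\end{enumerate}
In \textup{(II)} it suffices to use rectangle pairs when $\delta(x)=0$. When $\delta(x)>0$, the position $T$ is trivial and it suffices to use columns. The extremal rays of $\LR_r$ are those of defect zero.
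\end{theorem}

\begin{proof}
Let $x$ be the first lattice point on an extremal ray. It is in the Hilbert basis, so Theorem \ref{hilbert} applies. In case (I) of that theorem we are done. In case (II), let $z\in P(y)$. Since $y$ is free, $y\pm\epsilon z\in\mathsf K$ for small $\epsilon$. So $x\pm\epsilon\Phi(z)\in\Eq_r$, and extremality gives $\Phi(z)\in\R x$. This proves \eqref{test}. The space $P(y)$ is spanned by seeds of the stated kind, so one of them maps to a nonzero multiple of $x$. Conditions \eqref{test} are unchanged by positive scaling. If $\delta(x)>0$, then $\delta(y)>0$, which forces $e=r-d$.

Conversely, suppose $x\ne0$ satisfies \eqref{test}. Then $x\in\Eq_r$. If $x=x'+x''$ in $\Eq_r$, Lemma \ref{frame}(c) gives $\Psi(x')\in P(y)$ and $x'=\Phi\Psi(x')\in\R x$. So $x$ is extremal.

The $\eta_j$ are clearly extremal. Finally, suppose $h_S(\rho(S))<0$. Then $D_S$ is a positive multiple of an irreducible divisor $D$, whose class $z$ has $h_S(z)<0$. Let $f$ be the invariant section defining $D$. By (C) and induction on $N$, every invariant section of $\mathcal L_{Nz}$ is a scalar multiple of $f^N$. Suppose $Nz=z'+z''$ with lattice points $z',z''\in\LR_r$. The product of nonzero invariant sections for $z'$ and $z''$ is a scalar multiple of $f^N$, so both sections vanish only along $D$. Hence $z'$ and $z''$ are multiples of $z$, and $z$ is extremal.
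\end{proof}

In particular, every rigid element of the Hilbert basis of $\LR_r$ is extremal. Theorem \ref{rays} makes no use of the rays of any smaller cone. Its only inputs are Schubert intersection numbers.

\begin{corollary}\label{count}
Each of the cones $\LR_r$ and $\Eq_r$ has at least $2^r$ and at most
\[
sr^2\,3^{rs}+(r+1)^s\,2^{rs}
\]
extremal rays. At most $(r+1)^s2^{rs}$ extremal rays of $\Eq_r$ lie outside $\LR_r$.
\end{corollary}

\begin{proof}
There are at most $2^{rs}$ positions, so (I) contributes at most $s-1+2^{rs}\le r^23^{rs}$ rays. A frame is determined by dividing $[r]$ into three labelled parts in each slot, so there are at most $3^{rs}$ frames. For each frame there are at most $(s-1)r^2$ rectangle pairs. At most $2^{rs}$ frames have $e=r-d$, and for each there are at most $(r+1)^s$ columns. A frame and a seed give at most one ray, since the cone is pointed. The lower bound is Proposition \ref{onecol} below.
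\end{proof}

\begin{remark}
The ring $H^*(\op{Gr}(d,r))$ has rank at most $2^r$, and the Pieri and Giambelli rules give its multiplication table in time $2^{O(r)}$. For fixed $s$, Theorem \ref{rays} therefore lists all extremal rays in time $2^{O(r)}$, which is polynomial in their number.
\end{remark}

\section{Special rays}\label{special}

Here we take $s=3$. Inserting zero slots, or appending zero entries, embeds a cone as a face of a cone with larger $s$ or $r$. So the examples persist for larger $s$ and $r$.

Choose integers
\begin{equation}\label{interlace}
r\ge b_1>l_1>b_2>l_2>\dots>b_t>l_t\ge0,\qquad t\ge1,
\end{equation}
and put $a_i=b_i-l_i$. For $n\in\Z_{\ge0}^t$ and a partition $\mu$, define
\[
x(n,\mu)=\Bigl(\sum_i n_i\omega_{l_i},\ \mu;\ \sum_i n_i\omega_{b_i}\Bigr),\qquad\text{where }\omega_0=0.
\]
The skew diagram between the first and last slots consists of rectangles with $a_i$ rows and $n_i$ columns. No two of them share a row or a column. Therefore
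\begin{equation}\label{skew}
c(x(n,\mu))=\text{the coefficient of }s_\mu\text{ in }\prod_i s_{(n_i^{a_i})}.
\end{equation}
We write $\mathbf 1=(1,\dots,1)$.

\begin{lemma}\label{summands}
Suppose a multiple of $x(\mathbf 1,\mu)$ is a sum of two lattice points of $\Eq_r$. Then each summand has the form $x(n,\tilde\mu)$, where every column length of $\tilde\mu$ is a column length of $\mu$.
\end{lemma}

\begin{proof}
Adding partitions merges their multisets of columns. So the first and last slots of a summand are $\sum m_i\omega_{l_i}$ and $\sum n_i\omega_{b_i}$, and $\tilde\mu$ is as stated. If $l_i\ge1$, then the first and last slots of $x(\mathbf 1,\mu)$ both have entry $i$ in row $l_i$. This containment inequality is thus an equality in each summand. It reads $m_1+\dots+m_i=n_1+\dots+n_i$. Hence $m_i=n_i$ whenever $l_i\ge1$.
\end{proof}

\begin{proposition}\label{onecol}
Let $p=\sum a_i$. Then $x(\mathbf 1,\omega_p)$ spans an extremal ray of $\LR_r$. Consequently $\LR_r$ has at least $2^r$ extremal rays.
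\end{proposition}

\begin{proof}
The point lies in $\LR_r$ by Pieri's rule. A lattice summand of one of its multiples lies in the face $\LR_r$ and has the form $x(n,m\omega_p)$. By \eqref{skew}, each rectangle fits inside $m\omega_p$, so $n_i\le m$. Since $\sum a_in_i=mp$, every $n_i$ equals $m$. This proves extremality. The sequences \eqref{interlace} correspond to the $2^r-1$ nonempty subsets of $\{0,\dots,r\}$ of even size. They give distinct rays, and $\eta_1$ gives one more.
\end{proof}

With two columns in the middle slot, arithmetic enters.

\begin{proposition}\label{twocol}
Let $p\ge q\ge1$ satisfy $p+q=\sum a_i$ and $p\ge\max a_i$. Then $x=x(\mathbf 1,\omega_p+\omega_q)$ lies in $\LR_r$. It belongs to the Hilbert basis if and only if no subfamily of the $a_i$ has sum $q$.
\end{proposition}

\begin{proof}
Conjugating all partitions in \eqref{skew} shows that $c(x)$ is the Kostka number of shape $(p,q)$ and content $(a_1,\dots,a_t)$. This is positive because $p\ge\max a_i$.

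Suppose $x$ is a sum of two nonzero lattice points. Both have defect zero and the form given in Lemma \ref{summands}, with $n\in\{0,1\}^t$. A summand with $\tilde\mu=0$ would have $n=0$, so each summand receives one column of the middle slot. The summand that receives $\omega_q$ has $\sum a_in_i=q$.

Conversely, suppose $\sum a_in_i=q$ with $n\in\{0,1\}^t$. Then $x=x(n,\omega_q)+x(\mathbf 1-n,\omega_p)$, and both terms lie in $\LR_r$ by Pieri's rule.
\end{proof}

\section{Examples and counterexamples}\label{x}

\subsection{Using the theorem}

Take $s=r=3$, the position $S=(\{2\},\{2\},\{1\})$, and the trivial position $T$ of size $2$. This is the facet worked out in \cite[\S6.1]{Ki}, where one finds
\begin{align*}
\Phi(1,0;1,1;1,1)&=(1,0,0;1,1,1;1,1,1),\\
\Phi(1,1;1,1;1,1)&=(2,1,1;2,1,1;2,2,2).
\end{align*}
For the first output, $\Psi$ returns the original column, whose pattern space is a line. So \eqref{test} holds. For the second output, $\Psi$ returns $(2,1;2,1;2,2)$, whose pattern space contains both columns. So \eqref{test} rejects it. It is one of the non-extremal outputs of Kiers's procedure.

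Family (I) is larger than the set of Belkale's type I rays. Take $s=4$, $r=8$ and $I_1=\dots=I_4=\{1,4,5\}$, a position of excess one. In partition notation, $\sigma_{21}\sigma_{22}^3=2$ on $\op{Gr}(3,8)$. So
\[
\rho(S)=\bigl(2\omega_3,\,2\omega_3,\,2\omega_3;\ (3,3,3,3,3,1,1,1)\bigr),\qquad h_S(\rho(S))=-1 .
\]
This vector is primitive and extremal. It has no gap equal to $1$, whereas every type I ray $\rho_\alpha$ has one.

\subsection{Extra Hilbert basis elements of the classical cone}

\begin{theorem}\label{extra}
For $s\ge3$ and $r\ge11$, the Hilbert basis of $\LR_r$ has at least $2^{\lfloor r/5\rfloor-1}$ elements that lie on no extremal ray.
\end{theorem}

\begin{proof}
Let $t\ge4$, $a_1=a_2=2$, and $a_3,\dots,a_t\in\{2,4\}$. Take $l_t=0$ and $l_i=b_{i+1}+1$ for $i<t$, so that $b_1=\sum a_i+t-1$. Put $q=3$, $p=\sum a_i-3$ and $\mu=\omega_p+\omega_q$. All the $a_i$ are even. By Proposition \ref{twocol}, $x=x(\mathbf 1,\mu)$ is in the Hilbert basis. On the other hand,
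\[
2x=x\bigl((2,0,1,\dots,1),\mu\bigr)+x\bigl((0,2,1,\dots,1),\mu\bigr).
\]
By \eqref{skew} and conjugation, the Littlewood-Richardson number of either term is the coefficient of $s_{(p,3)}$ in $s_{(2,2)}s_{(a_3)}\cdots s_{(a_t)}$. This is the Kostka number of shape $(p-2,1)$ and content $(a_3,\dots,a_t)$. It is positive because the content has at least two parts. Neither term is proportional to $x$, so $x$ is not extremal.

The choice $(a_i)=(2,2,2,2)$ has $b_1=11$. It and its image under the exchange of the first two slots give the two elements needed for $11\le r\le14$. For $r\ge15$, take $t=\lfloor r/5\rfloor+1$. Then $b_1\le5t-5\le r$, and there are $2^{t-2}$ choices of the $a_i$.
\end{proof}

The element of rank $11$ is the triple displayed in the introduction. Its Littlewood-Richardson number is $6$. With $\mu=(2,2,2,1,1)$, twice this triple is the sum of
\begin{align*}
&\bigl((3,3,3,2,2,2,2,2,2),\ \mu;\ (4,4,3,3,3,2,2,2,2,2,2)\bigr)\quad\text{and}\\
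&\bigl((3,3,3,2,2,2),\ \mu;\ (4,4,3,3,3,2,2,2)\bigr).
\end{align*}
In view of the computation in \cite{Ki}, the first rank with such an element for $s=3$ is $10$ or $11$.

\subsection{Recognizing the Hilbert basis}

As in \cite{GKOY}, we encode a partition by listing its column lengths in binary. The rank is part of the input.

\begin{theorem}\label{np}
Let $s=3$. Deciding whether a lattice point of $\LR_r$ is a sum of two nonzero lattice points of $\LR_r$ is NP-complete. The same holds for $\Eq_r$.
\end{theorem}

\begin{proof}
A decomposition is a splitting of the three lists of columns. By Grassmann duality, the nonvanishing of an ordinary or equivariant structure constant is unchanged when all three partitions are conjugated. For partitions given by their rows in binary, nonvanishing can be decided in polynomial time \cite{AdRY}. So both problems are in NP.

For hardness we reduce from the NP-complete problem \textsc{Partition}: given positive integers $a_1,\dots,a_t$ with sum $2p$, decide whether some subfamily has sum $p$. We may assume that every $a_i\le p$. Take $l_t=0$, $l_i=b_{i+1}+1$ and $r=b_1$. The point $x(\mathbf 1,2\omega_p)$ has at most $2t+1$ columns, each of length less than $2p+t$. By Proposition \ref{twocol}, it is decomposable exactly when the answer is yes. Since $\LR_r$ is a face of $\Eq_r$, decomposability in the two cones agrees for this point.
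\end{proof}

Thus, unless $\mathrm{P}=\mathrm{NP}$, neither Hilbert basis has a membership test that is polynomial in this encoding. We do not know whether the hardness persists when the rank is given in unary. Nor do we know whether the size of the Hilbert basis, like the number of rays, is $2^{O(r)}$.

\end{document}
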